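\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Singular sets at the critical dimension]{Singular sets at the critical dimension for the intermediate Schouten curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the singular set of a complete conformally flat metric whose intermediate Schouten curvature $A^{(p)}$ is nonnegative, where $2<p<n$. Liu, Ma, Qing and Zhong proved that $\dim_{\HH}S\le d=\frac{n-p}2$. We prove that $\HH^d(S)=0$ unless $d$ is an integer, and that for integer $d$ the metric has $\mathbb H^{d+1}\times\mathbb S^{n-d-1}$ as a blow-up at $\HH^d$-almost every point of $S$. Both statements are false for the scalar curvature. Examples show that, for every $p$, the gauge $r^d$ cannot be replaced by one of larger order. For compact locally conformally flat manifolds we obtain a strict dimension bound and the endpoint case of the vanishing of homotopy groups, with the product above as the only exception.
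\end{abstract}

\maketitle

\section{Introduction}

Nonnegative curvature limits the size of the set on which a complete conformal metric can blow up. For the scalar curvature this goes back to Schoen and Yau \cite{SY}, and Ma and Qing \cite{MQ2} extended their bound by linear potential theory. Liu, Ma, Qing and Zhong \cite{LMQZ} introduced a family of stronger curvature conditions, governed by the $p$-Laplacian, and obtained a dimension bound for each of them. In this paper we study the critical dimension in their theorem. Throughout, $n\ge3$ and $2<p<n$, and
$$
d=\frac{n-p}2,\qquad \alpha=\frac{n-p}{2(p-1)}.
$$

\subsection{The critical Hausdorff measure and applications}
Let $A=\frac1{n-2}\big(Ric-\frac R{2(n-1)}g\big)$ be the Schouten tensor and $J$ its trace. The intermediate Schouten curvature of \cite{LMQZ} is
$$
A^{(p)}=(p-2)A+Jg .
$$
Let $S$ be a compact subset of a bounded domain $\Omega\subset\R^n$. A metric on $\Omega\setminus S$ is \emph{complete near $S$} if every curve in $\Omega\setminus S$ that tends to $S$ has infinite length. The main theorem of \cite{LMQZ} says that if such a metric is conformal to the Euclidean metric $g_{\mathbb E}$ and has $A^{(p)}\ge0$, then
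\begin{equation}\label{old}
\dim_{\HH}S\le d .
\end{equation}
When $d$ is an integer, equality is attained by $\mathbb H^{d+1}\times\mathbb S^{n-d-1}$, that is, by the metric $\dist(\cdot,V)^{-2}g_{\mathbb E}$ with $V$ a $d$-plane. Our main result shows that this model is the only source of positive $\HH^d$-measure.

\begin{theorem}\label{main}
Let $S$ be a compact subset of a bounded domain $\Omega\subset\R^n$. Let $\bar g=u^{2/\alpha}g_{\mathbb E}$ be a smooth metric on $\Omega\setminus S$ that is complete near $S$, with $A^{(p)}[\bar g]\ge0$ for some $p\in(2,n)$.
\begin{enumerate}
\item If $d=\frac{n-p}2$ is not an integer, then $\HH^d(S)=0$.
\item If $d$ is an integer, then for $\HH^d$-almost every $x\in S$ there are radii $t_i\to0$, constants $c_i>0$ and a $d$-dimensional linear subspace $V$ such that
$$
c_i\,u(x+t_i\,\cdot)\to\dist(\cdot,V)^{-\alpha}\quad\text{in }W^{1,1}_{\rm loc}(\R^n).
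$$
\end{enumerate}
\end{theorem}

The assumption $p>2$ is necessary. If $S$ is any Ahlfors regular set of dimension $\frac{n-2}2$, the Newton potential of $\HH^{(n-2)/2}|_S$ is at least $c\dist(\cdot,S)^{-(n-2)/2}$. It therefore defines a scalar-flat metric that is complete near $S$, whether or not $n$ is even and whether or not $S$ is anywhere close to a plane. In fact, Karakhanyan \cite{Ka} characterized the singular sets of complete scalar-flat metrics by the vanishing of a Bessel capacity; see also \cite{De}, and \cite{LZ} for positive constant scalar curvature. Theorem \ref{main} shows that for $p>2$ there is an additional obstruction, which resembles Marstrand's theorem that densities exist only in integer dimensions \cite[Chapter 14]{Mat}.

To our knowledge, \eqref{old} was the best available bound under these hypotheses, and it was known to be attained only for integer $d$. The later paper \cite{LMQZ2} treats the asymptotics of $p$-superharmonic functions at a point, and \cite{MQ3} surveys the subject. For the $\sigma_k$-curvatures, dimension bounds are proved in \cite{CHY,Go} and, for smooth singular sets, in \cite{LLM}.

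The next result shows that Theorem \ref{main} is optimal among Hausdorff gauges.

\begin{theorem}\label{sharp}
Let $p\in(2,n)$, and let $h$ be a gauge function with $h(r)/r^d\to\infty$ as $r\to0$. There are a compact set $S\subset\R^n$ with $\HH^h(S)>0$ and a smooth conformal metric on $\R^n\setminus S$ that is complete near $S$ and has $A^{(p)}\ge0$. In particular, equality occurs in \eqref{old} for every $p\in(2,n)$.
\end{theorem}

For compact manifolds, on the other hand, equality is rigid.

\begin{theorem}\label{compact}
Let $(M^n,g)$ be a compact connected locally conformally flat manifold with $A^{(p)}\ge0$ for some $p\in(2,n)$. Let $S\subset\mathbb S^n$ be the complement of the image of its developing map. Then either $d$ is an integer and the universal cover of $M$ is homothetic to $\mathbb H^{d+1}\times\mathbb S^{n-d-1}$, or
$$
\dim_{\HH}S<\frac{n-p}2\qquad\text{and}\qquad\pi_k(M)=0\ \text{ for }\ 1<k\le\frac{n+p}2-1 .
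$$
\end{theorem}

In \cite{LMQZ} the dimension bound is not strict, and the vanishing is proved for $1<k<\frac{n+p}2-1$.

\subsection{Tight $p$-superharmonic functions}
The proof of \eqref{old} uses that $u$ is $p$-superharmonic. The curvature condition gives more: $u-L$ is $p$-superharmonic for every linear function $L$. Indeed, $u$ is a supersolution of Brustad's dominative $p$-Laplacian \cite{Br}. We call such a function $v$ \emph{tight} if subtracting a linear function never decreases the measure $-\Delta_pv$ (Definition \ref{deftight}). Put
$$
\gamma_k=\frac{n-k-1}{p-1},\qquad\text{so that }\gamma_k-1=\alpha\text{ exactly when }k=d.
$$

\begin{theorem}\label{liouville}
Let $v$ be tight on $\R^n$. Then either $v$ is affine, or there are $c>0$ and an affine subspace $V$ of dimension $k\in\{0,\dots,n-1\}$ such that $\nabla v=-c\rho^{-\gamma_k}\nabla\rho$ almost everywhere, where $\rho=\dist(\cdot,V)$.
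\end{theorem}

For smooth functions with nonvanishing gradient this reduces to the classification of isoparametric hypersurfaces, as in \cite{Br}. The new point is that nothing is assumed about the set on which $v$ is singular.

Theorem \ref{main} follows from a dichotomy. At a given scale, either $u$ is close to a tight function, or a definite fraction of the measure $-\Delta_pu$ lies where $u$ is comparable to its mean. That fraction is lost at higher levels of $u$, and repeated losses make the density of $-\Delta_pu$ decay exponentially. Completeness can then hold only if $u$ stays close to the model with $k=d$ over long ranges of scales. The Wolff potential is used as in \cite{LMQZ}, and a divergence criterion like Lemma \ref{diverge} appears for $p=2$ in \cite{Ka}. The idea of blowing up only at scales that dominate all larger ones is borrowed from work on Riesz transforms of non-integer dimension \cite{JNRT}.

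\subsection{Organization}
Section 2 rewrites the curvature condition and collects the potential theory we need. Theorem \ref{liouville} is proved in Section 3 and Theorem \ref{main} in Section 4. Section 5 contains the examples, and Section 6 treats compact manifolds.

\section{The curvature condition and $p$-superharmonic functions}

\subsection{A differential inequality}
Let $\bar g=u^{2/\alpha}g_{\mathbb E}$ and $w=u^{-1/\alpha}$. The Schouten endomorphism of $\bar g$ is $wD^2w-\frac12|\nabla w|^2I$. The condition $A^{(p)}[\bar g]\ge0$ says that its trace against $I+(p-2)e\otimes e$ is nonnegative for every unit vector $e$. In terms of $u$ this reads
\begin{equation}\label{Le}
\mathcal L_e[u]:=\Delta u+(p-2)u_{ee}+c_0\frac{|\nabla u|^2-u_e^2}u\le0\quad\text{for all }|e|=1,
\end{equation}
where $c_0=(p-2)(n+p-2)/(n-p)>0$.

\begin{definition}
For an open set $D\subset\R^n$, let $\PP(D)$ be the set of $v\in L^1_{\rm loc}(D)$ such that $\Delta v+(p-2)v_{ee}\le0$ as distributions for every unit vector $e$.
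\end{definition}

This class is closed under $L^1_{\rm loc}$ limits, mollification and the addition of affine functions. Averaging over $e$ shows that its members are superharmonic, and we use their lower semicontinuous representatives. For smooth $v\in\PP$, the choice $e=\nabla v/|\nabla v|$ gives $\Delta_pv\le0$. The mollifications of a general $v\in\PP$ increase to $v$, so $v$ is $p$-superharmonic.

\begin{lemma}\label{extend}
Under the hypotheses of Theorem \ref{main}, set $u=\infty$ on $S$. Then $u:\Omega\to(0,\infty]$ is continuous and $u\in\PP(\Omega)$.
\end{lemma}

\begin{proof}
Taking the trace of $A^{(p)}$ shows that the scalar curvature is nonnegative. The conformal factor of a metric that is complete near $S$ and has nonnegative scalar curvature tends to $\infty$ at $S$; see \cite[Proposition 8.1]{CHY} and \cite[Lemma 3.1]{MQ1}. This gives the continuity. Let $\Phi$ be smooth, concave and nondecreasing, with $\Phi(t)=t$ for $t\le1$ and $\Phi$ constant for $t\ge2$. The functions $k\Phi(u/k)$ are smooth on $\Omega$, belong to $\PP(\Omega)$ by \eqref{Le}, and increase to $u$. Hence $u$ is superharmonic, thus locally integrable, and it belongs to $\PP(\Omega)$.
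\end{proof}

\subsection{Estimates and compactness}
Write $F(\xi)=|\xi|^{p-2}\xi$ and $\mu_v=-\operatorname{div}F(\nabla v)$. For $p$-superharmonic $v$ this is a nonnegative Radon measure. We use the following two results.

\begin{lemma}[{\cite[Theorems 5.11 and 5.15]{Lin}}]\label{harnack}
Let $v\ge0$ be $p$-superharmonic in $B(x,4r)$. For $0<s<\frac{n(p-1)}{n-p}$ and $0<q<\frac{n(p-1)}{n-1}$,
$$
\Big(\fint_{B(x,r)}v^s\Big)^{1/s}+r\Big(\fint_{B(x,r)}|\nabla v|^q\Big)^{1/q}\le C(n,p,s,q)\inf_{B(x,r)}v .
$$
\end{lemma}

\begin{theorem}[{\cite[Theorem 1.6]{KM}}]\label{KMthm}
Let $v\ge0$ be $p$-superharmonic in $B(y,3r)$. Then
$$
v(y)\le C(n,p)\Big(\inf_{B(y,r)}v+\int_0^{2r}\Big(\frac{\mu_v(B(y,t))}{t^{n-p}}\Big)^{\frac1{p-1}}\frac{dt}t\Big).
$$
\end{theorem}

\begin{lemma}\label{cpt}
If $v\in\PP(D)$, then $\nabla v\in BV_{\rm loc}(D)$. A sequence $v_i\in\PP(D)$ that is bounded in $L^1_{\rm loc}$ has a subsequence such that $v_i\to v\in\PP(D)$ in $L^1_{\rm loc}$ and $\nabla v_i\to\nabla v$ in $L^{p-1}_{\rm loc}$. In particular $\mu_{v_i}\to\mu_v$ weakly.
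\end{lemma}

\begin{proof}
The distributions $-\Delta v$ and $-\Delta v-(p-2)v_{ee}$ are nonnegative measures, locally bounded in terms of the $L^1$ norm of $v$. Since $p>2$, it follows that $D^2v$ is a measure with the same kind of bound. The mean value inequality bounds the $v_i$ locally uniformly from below. By Lemma \ref{harnack}, $\nabla v_i$ is then bounded in $L^q_{\rm loc}$ for some $q>p-1$. Compactness in $BV$ and interpolation finish the proof.
\end{proof}

\section{Tight functions}

\subsection{Limits without loss of mass}

\begin{definition}\label{deftight}
A function $v\in\PP(D)$ is \emph{tight} if $\mu_v\le\mu_{v-L}$ as measures for every linear function $L$.
\end{definition}

Tightness is preserved by translations, dilations, multiplication by positive constants and addition of constants. By Lemma \ref{cpt} it is also preserved by $L^1_{\rm loc}$ limits.

\begin{lemma}\label{limit}
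Let $v_i\in\PP(B(0,R_i))$, with $R_i\to\infty$, be continuous with values in $(-\infty,\infty]$ and smooth where finite. Suppose that $v_i\to v$ in $L^1_{\rm loc}(\R^n)$ and that
$$
\mu_{v_i}\big(B(0,R)\cap\{v_i\le M\}\big)\to0\quad\text{for all }R,M>0 .
$$
Then $v$ is tight on $\R^n$.
\end{lemma}

\begin{proof}
Fix $L$ and $0\le\varphi\in C_c^\infty(\R^n)$. Put $Z_i=F(\nabla v_i-\nabla L)-F(\nabla v_i)$, and define $Z$ from $v$ in the same way. We have $|Z_i|\le C(1+|\nabla v_i|)^{p-2}$. By Lemma \ref{cpt}, $Z_i\to Z$ in $L^1_{\rm loc}$ and $|Z_i||\nabla v_i|$ is bounded in $L^1_{\rm loc}$.

Let $\psi$ be smooth, with $0\le\psi\le1$, $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[2,\infty)$. The function $\varphi\,\psi(v_i/M)$ is smooth and compactly supported. Since $\mu_{v_i-L}\ge0$,
$$
\int\psi(v_i/M)Z_i\cdot\nabla\varphi+\frac1M\int\varphi\,\psi'(v_i/M)Z_i\cdot\nabla v_i\ \ge\ -\int\varphi\,\psi(v_i/M)\,d\mu_{v_i}.
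$$
The right side tends to $0$ as $i\to\infty$, and the second term on the left is $O(1/M)$ uniformly in $i$. Letting $i\to\infty$ and then $M\to\infty$ gives $\int Z\cdot\nabla\varphi\ge0$. This is $\mu_{v-L}\ge\mu_v$.
\end{proof}

\subsection{Classification}
Lebesgue points and jump points of $\nabla v$ are understood in the $L^1$ sense, as in \cite[Section 3.6]{AFP}.

\begin{lemma}\label{regular}
Let $v$ be tight, and let $y$ be a Lebesgue point of $\nabla v$ with nonzero value. Then near $y$ the function $v$ is $p$-harmonic and real analytic, and $\nabla v\ne0$.
\end{lemma}

\begin{proof}
Fix $\sigma\in(\frac1{p-1},1)$. We claim that there are $\tau\in(0,\frac12)$ and $\varepsilon_0>0$ with the following property. If $v$ is tight in $B_1=B(0,1)$, $\xi\neq0$, $0<\varepsilon\le\varepsilon_0$ and $\fint_{B_1}|\nabla v-\xi|\le\varepsilon|\xi|$, then
\begin{equation}\label{decay}
\fint_{B_\tau}|\nabla v-\xi'|\le\tau^\sigma\varepsilon|\xi|\quad\text{for some }\xi'\in\R^n.
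\end{equation}

We may assume that $\xi=e$ is a fixed unit vector. Consider any sequence of such $v_i$ with $\varepsilon_i\to0$. Write $v_i=e\cdot x+a_i+\varepsilon_if_i$, where $f_i$ has mean zero. Then $f_i\in\PP(B_1)$ and $\fint_{B_1}|\nabla f_i|\le1$, so a subsequence converges to some $f$ as in Lemma \ref{cpt}. Tightness with $L=e\cdot x$ gives
$$
0\le\varepsilon_i^{-1}\mu_{v_i}\le\varepsilon_i^{p-2}\mu_{f_i}\to0 .
$$
On the other hand $|F(e+\varepsilon_i\zeta)-F(e)|\le C\varepsilon_i(1+|\zeta|)^{p-1}$, and therefore
$$
\varepsilon_i^{-1}\big(F(\nabla v_i)-F(e)\big)\to\nabla f+(p-2)f_e\,e\quad\text{in }L^1_{\rm loc}.
$$
Hence $\Delta f+(p-2)f_{ee}=0$. Interior estimates give $\fint_{B_\tau}|\nabla f-\nabla f(0)|\le C(n,p)\tau$. If $\tau$ is fixed so that $C(n,p)\tau<\tau^\sigma$, then \eqref{decay} holds for large $i$ in the subsequence. This proves the claim.

In \eqref{decay} we have $|\xi'-\xi|\le(1+\tau^{-n})\varepsilon|\xi|$. So for small $\varepsilon$ the claim can be iterated, and the slopes stay within $|\xi|/2$ of $\xi$. It applies, at one small scale, at all points near $y$. By Campanato's criterion, $v\in C^{1,\sigma}$ and $\nabla v\ne0$ near $y$.

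For $z$ near $y$, tightness with $\nabla L=\nabla v(z)$ now gives
$$
\mu_v(B(z,r))\le\frac Cr\int_{B(z,2r)}|\nabla v-\nabla v(z)|^{p-1}\le Cr^{n-1+\sigma(p-1)} .
$$
The exponent exceeds $n$, so $\mu_v=0$ near $y$. A $C^{1,\sigma}$ $p$-harmonic function without critical points is real analytic by elliptic regularity.
\end{proof}

\begin{lemma}\label{jump}
Let $v$ be tight, and let $y$ be a jump point of $\nabla v$ with unit normal $e$. Then for some $\delta>0$ the traces of $\nabla v$ on the sides $\{\pm e\cdot(x-y)>0\}$ are $\mp\delta e$.
\end{lemma}

\begin{proof}
Up to additive constants, $v(y+r\,\cdot)/r$ converges as $r\to0$ to a tight function $v_0$ whose gradient equals the trace $\xi_\pm$ on $\{\pm e\cdot x>0\}$. Since $v_0$ is a superharmonic function, $\xi_\pm=\zeta+a_\pm e$ with $\zeta\perp e$ and $2\delta:=a_--a_+>0$. Tightness with $\nabla L=\frac12(\xi_++\xi_-)$ gives
\begin{equation}\label{jumpineq}
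|\xi_-|^{p-2}a_--|\xi_+|^{p-2}a_+\le2\delta^{p-1}.
\end{equation}
If $a_+\ge0$, the left side is at least $|\xi_-|^{p-2}(a_--a_+)\ge(2\delta)^{p-1}$, which contradicts \eqref{jumpineq}. The case $a_-\le0$ is symmetric. So $a_+<0<a_-$, and the left side is at least $|a_-|^{p-1}+|a_+|^{p-1}\ge2\delta^{p-1}$. Equality forces $\zeta=0$ and $a_\pm=\mp\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
Assume that $v$ is not constant. Let $\mathcal R$ be the set of Lebesgue points of $\nabla v$ with nonzero value. It is nonempty, it is open by Lemma \ref{regular}, and $\nabla v=0$ almost everywhere outside it. Let $W$ be a component of $\mathcal R$.

\smallskip\noindent{\bf Step 1: the function on $W$.}
Put $\nu=\nabla v/|\nabla v|$. On $W$ we have $\Delta v+(p-2)v_{ee}\le0$ for all unit $e$, with equality for $e=\nu$. So $\nu$ is an eigenvector of $D^2v$ for its largest eigenvalue $\lambda$. Also $\Delta v=-(p-2)\lambda$, which implies $\lambda\ge0$.

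Since $\nabla|\nabla v|=\lambda\nu$, locally $|\nabla v|$ is a function of $v$, and then so are $\lambda$ and $\Delta v$. The level sets of $v$ are therefore isoparametric. By the theorem of Levi-Civita and Segre \cite[Chapter 3]{CR}, they are locally parallel pieces of hyperplanes, or of tubes around an affine subspace $V$ of dimension $k\le n-2$. Solving $\Delta_pv=0$ and using $\lambda\ge0$, we find that locally $v=\hat v$, where either
\begin{itemize}
\item $\hat v$ is affine; we then put $V=\emptyset$ and $\rho=-\hat v/|\nabla\hat v|$; or
\item $\nabla\hat v=-c\rho^{-\gamma_k}\nabla\rho$, with $c>0$ and $\rho=\dist(\cdot,V)$.
\end{itemize}
The set $W\setminus V$ is connected, so $v=\hat v$ on it by analyticity.

\smallskip\noindent{\bf Step 2: the shape of $W$.}
Let $\partial^*W$ be the set of points at which both $W$ and its complement have positive upper density, and let $y\in\partial^*W\setminus V$. If $y$ were a Lebesgue point of $\nabla v$, its value would be $\nabla\hat v(y)\ne0$. Then $y\in\mathcal R\cap\overline W=W$, which is impossible because $W$ is open.

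By the Federer--Vol'pert theorem \cite[Theorem 3.78]{AFP}, $\HH^{n-1}$-almost every point that is not a Lebesgue point of a $BV$ function is a jump point. So almost every such $y$ is a jump point, and one of the traces is $\nabla\hat v(y)$. By Lemma \ref{jump}, the trace on the side $\{\nabla\rho(y)\cdot(x-y)<0\}$ is $-\nabla\hat v(y)$. Hence $W$ has density zero on that side.

The size of the jump is $2|\nabla\hat v(y)|$, which is locally bounded below, and $\nabla v\in BV_{\rm loc}$. So $\partial^*W$ has locally finite $\HH^{n-1}$-measure in $\R^n\setminus V$. By Federer's criterion \cite[4.5.11]{Fe}, $W$ has locally finite perimeter there, and we have just seen that its inner normal is $\nabla\rho$. Thus
$$
D\mathbf 1_W=\nabla\rho\,|D\mathbf 1_W|\quad\text{in }\R^n\setminus V .
$$
The level sets of $\rho$ are connected, so $\mathbf 1_W$ is a nondecreasing function of $\rho$. Up to a null set, $W=\{\rho>\rho_0\}$, where $\rho_0\in[-\infty,\infty)$ in the affine case and $\rho_0\ge0$ otherwise.

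\smallskip\noindent{\bf Step 3: conclusion.}
Suppose that $v$ is not affine on some component $W$. A tube around a subspace of dimension at most $n-2$ has density zero at infinity. So it cannot contain, up to a null set, any of the sets found in Step 2, and $W$ is the only component. If $\rho_0>0$, then $\nabla v$ jumps from $\nabla\hat v$ to $0$ across $\{\rho=\rho_0\}$, contrary to Lemma \ref{jump}. Hence $v=\hat v$ almost everywhere.

Otherwise, up to null sets, $\mathcal R$ consists of $\R^n$, of one half-space, or of two disjoint half-spaces, and $v$ is affine on each. A jump to $0$ is again impossible. So either $v$ is affine, or the two half-spaces are complementary and Lemma \ref{jump} gives the case $k=n-1$.
\end{proof}

\subsection{Growth of tight functions}
Fix $\kappa\in(0,\alpha)$ such that $|\gamma_k-1-\alpha|>\kappa$ for every integer $k\ne d$. For $T\ge2$ and $l\in\mathbb Z$, put
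$$
\omega_v(r)=r\fint_{B(0,r)}|\nabla v|,\qquad\beta_l(v)=\log_T\frac{\omega_v(T^{-l-1})}{\omega_v(T^{-l})}.
$$

\begin{lemma}\label{growth}
There is $T=T(n,p)\ge2$ such that every nonconstant tight function $v$ on $\R^n$ has the following properties.
\begin{enumerate}
\item $\beta_0(v)>-2$.
\item For each $b\in\{\alpha-\kappa,\alpha+\kappa\}$, either $\beta_{-1}(v)>b$ or $\beta_0(v)<b$.
\item If $|\beta_l(v)-\alpha|\le\kappa$ for all $l\ge0$, then $d$ is an integer and $v=a_0+a_1\dist(\cdot,V)^{-\alpha}$, with $a_1>0$ and $V$ a $d$-dimensional linear subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{liouville}, $|\nabla v|=c\dist(\cdot,V)^{-\gamma_k}$, where the affine case counts as $k=n-1$. Let $t=\dist(0,V)$. Since $0\le\gamma_k<n-k$, the quantity $\omega_v(r)$ is comparable to $c\,r(r+t)^{-\gamma_k}$, with constants depending only on $n$ and $p$. This gives (1) for large $T$.

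For (2), note that $\gamma_k-1\neq b$ and $b>0$. If $\gamma_k-1<b$, then $T^{\beta_0}\le CT^{\gamma_k-1}<T^b$. If $t\ge1$, then $T^{\beta_0}\le CT^{-1}<T^b$. In the remaining case $T^{\beta_{-1}}\ge C^{-1}T^{\gamma_k-1}>T^b$.

For (3), if $t>0$ then $\beta_l\to-1$ as $l\to\infty$. So $t=0$. Then $\beta_l=\gamma_k-1$, and the choice of $\kappa$ forces $k=d$.
\end{proof}

\section{Applications in conformal geometry}

In this section $u$ is as in Theorem \ref{main}, extended as in Lemma \ref{extend}, and $T$ is given by Lemma \ref{growth}. Choose $r_0>0$ such that the closed $4r_0$-neighborhood of $S$ lies in $\Omega$. Let $\mu$ be the restriction of $\mu_u$ to this neighborhood; it is a finite measure.

\subsection{Completeness and the Wolff potential}
For $x\in S$ and $i\ge0$, put $r_i=T^{-i}r_0$ and
$$
U_i=\fint_{B(x,r_i)}u,\qquad\omega_i=r_i\fint_{B(x,r_i)}|\nabla u|,\qquad\Theta_i=r_i^\alpha U_i,\qquad\theta_i=r_i^\alpha\omega_i .
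$$
Let $\beta_i=\log_T(\omega_{i+1}/\omega_i)$ and $s=1/\alpha$. Then $\theta_{i+1}=T^{\beta_i-\alpha}\theta_i$ and $U_i\to\infty$. Superharmonicity, the Poincar\'e inequality and Lemma \ref{harnack} give
\begin{equation}\label{basic}
U_i\le U_{i+1}\le T^nU_i,\qquad U_{i+1}\le U_i+C\omega_i,\qquad\omega_i+U_i\le C\inf_{B(x,r_i)}u,
\end{equation}
with $C=C(n,p)$. In particular $\theta_i\le C\Theta_i$.

\begin{lemma}\label{diverge}
For every $x\in S$ we have $\sum_i\theta_i^s=\infty$.
\end{lemma}

\begin{proof}
By \eqref{basic}, $\Theta_i\le T^{-\alpha i}\Theta_0+C\sum_{l<i}T^{-\alpha(i-l)}\theta_l$. So if $\sum\theta_i^s<\infty$, then $\sum\Theta_i^s<\infty$. Since $s<\frac{n(p-1)}{n-p}$, Lemma \ref{harnack} gives
$$
\int_{B(x,r_0)}u(y)^s|y-x|^{1-n}\,dy\le C\sum_ir_iU_i^s=C\sum_i\Theta_i^s<\infty .
$$
Hence $\int_0^{r_0}u(x+te)^s\,dt<\infty$ for some unit vector $e$. Start from a point of this segment at which $u$ is finite, and move toward $x$ until $S$ is first met. This curve tends to $S$ and has finite $\bar g$-length, a contradiction.
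\end{proof}

\begin{lemma}\label{wolff}
There is a constant $C$, independent of $i$, such that
$$
U_i\le C+C\sum_{l=0}^i\Big(\frac{\mu(B(x,r_l))}{r_l^{n-p}}\Big)^{\frac1{p-1}}.
$$
\end{lemma}

\begin{proof}
We may assume $i\ge3$. By the weak type inequality for the Hardy--Littlewood maximal function, there is $y\in B(x,r_i)$ with
$$
\mu(B(y,t))\le C(t/r_i)^n\mu(B(x,2r_i))\quad\text{for }0<t\le r_i .
$$
For $r_l\le t\le r_{l-1}$ and $3\le l\le i$, we have $B(y,t)\subset B(x,r_{l-2})$. Apply Theorem \ref{KMthm} at $y$ with $r=r_2/2$, and use $U_i\le Cu(y)$ and $\inf_{B(y,r)}u\le CU_0$.
\end{proof}

\subsection{Loss of mass}
Fix a positive integer $K$. For $j\in\mathbb Z$ let $E_j=\{2^{j-K}\le u<2^{j+K}\}$, so that $\sum_j\mathbf 1_{E_j}\le2K$. An open ball $B$ of radius at most $r_0$ is called \emph{$j$-lossy} if
$$
K\mu(B\cap E_j)>\mu(25B).
$$
Let $O_j$ be the union of the $j$-lossy balls, and let $N=\sum_j\mathbf 1_{O_j}$. The next lemma follows from a standard duality argument with maximal functions.

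\begin{lemma}\label{expint}
There is $c=c(K)>0$ such that $\int e^{cN}d\mu<\infty$.
\end{lemma}

\begin{proof}
For $f\ge0$ let $\mathcal Mf(y)=\sup\mu(5B)^{-1}\int_Bf\,d\mu$, where the supremum is over balls $B\ni y$ of radius at most $5r_0$ with $\mu(5B)>0$. By the $5r$-covering lemma, $\mathcal M$ is of weak type $(1,1)$ with constant $1$, and it is a contraction on $L^\infty(\mu)$. By interpolation, its norm on $L^{q'}(\mu)$ is at most $2q$, where $q\ge2$ and $q'=q/(q-1)$.

For each $j$, choose disjoint $j$-lossy balls $B$ such that the balls $5B$ cover $O_j$. Then
$$
\int_{O_j}f\,d\mu\le\sum_B\mu(25B)\inf_B\mathcal Mf\le K\sum_B\int_{B\cap E_j}\mathcal Mf\,d\mu\le K\int_{E_j}\mathcal Mf\,d\mu .
$$
Summing over $j$ gives
$$
\int Nf\,d\mu\le2K^2\int\mathcal Mf\,d\mu\le4K^2q\,\mu(\R^n)^{1/q}\|f\|_{L^{q'}(\mu)} .
$$
Thus $\|N\|_{L^q(\mu)}\le4K^2q\,\mu(\R^n)^{1/q}$ for all $q\geq2$. The lemma follows by expanding the exponential.
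\end{proof}

\subsection{Blow-ups}
Fix $x\in S$. Define the \emph{level} $j(i)$ of an index $i$ by $2^{j(i)}\le U_i<2^{j(i)+1}$. We say that $i$ is
\begin{itemize}
\item \emph{tame} if $T^{2l}\omega_l\le T^{2i}\omega_i$ for all $0\le l\le i$;
\item \emph{$K$-good} if $i>K$ and none of the balls $B(x,r_l)$, $i-K\le l\le i$, is $j(i)$-lossy with parameter $K$.
\end{itemize}

\begin{lemma}\label{blowup}
Let $K\to\infty$ along a sequence, and let $i=i_K$ be tame and $K$-good. Then a subsequence of
$$
v_K=\frac{u(x+r_i\,\cdot)-U_i}{\omega_i}
$$
converges in $W^{1,1}_{\rm loc}(\R^n)$ to a nonconstant tight function $v$. Along it, $\beta_{i+l}\to\beta_l(v)$ for every $l\in\mathbb Z$.
\end{lemma}

\begin{proof}
The function $v_K$ has mean zero on $B(0,1)$, and $\omega_{v_K}(1)=1$. By tameness, $\omega_{v_K}(T^l)\le T^{2l}$ for $0\le l\le K$. So $v_K$ is bounded in $W^{1,1}_{\rm loc}$, and Lemma \ref{cpt} gives a limit $v$ with $\omega_v(1)=1$. The masses $\mu_{v_K}(B(0,R))$ are bounded for each $R$.

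Fix $l\ge0$ and $M>0$. By \eqref{basic}, $u\ge C^{-1}T^{-nl}U_i$ on $B(x,r_{i-l})$, and $u\le(1+CM)U_i$ where $v_K\le M$. For large $K$, the set $B(0,T^l)\cap\{v_K\le M\}$ therefore corresponds to a subset of $B(x,r_{i-l})\cap E_{j(i)}$. Since $i$ is $K$-good,
$$
\mu_{v_K}\big(B(0,T^l)\cap\{v_K\le M\}\big)\le K^{-1}\mu_{v_K}\big(B(0,25T^l)\big)\to0 .
$$
By Lemma \ref{limit}, $v$ is tight. Theorem \ref{liouville} shows that $\omega_v(r)>0$ for all $r>0$, and the last assertion follows.
\end{proof}

Lemmas \ref{growth} and \ref{blowup} give, by contradiction, a number $K_0=K_0(x)$ such that for $K\ge K_0$ every tame $K$-good index $i$ satisfies
\begin{equation}\label{rules}
\beta_i>-2,\qquad\text{and}\qquad\beta_{i-1}\le b\ \Longrightarrow\ \beta_i\le b\quad\text{for }b=\alpha\pm\kappa .
\end{equation}
The first inequality implies that $i+1$ is tame as well.

\subsection{Proof of Theorem \ref{main}}
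A finite measure has finite upper $d$-density at $\HH^d$-almost every point \cite[Theorem 6.9]{Mat}. By Lemma \ref{expint}, $\HH^d$-almost every $x\in S$ therefore satisfies
\begin{equation}\label{typical}
\sup_{0<r\le r_0}r^{-d}\int_{B(x,r)}e^{cN}d\mu<\infty\quad\text{for every }K,
\end{equation}
where $c$ and $N$ depend on $K$. We show that if a point $x\in S$ satisfies \eqref{typical}, then $d$ is an integer and the blow-up in (2) exists at $x$. This proves both parts of the theorem.

In Steps 1 and 2 we fix $K\ge K_0(x)$. Constants may depend on $u$, $x$ and $K$, unless we say otherwise.

\smallskip\noindent{\bf Step 1: exponential decay.}
Call an index $i>K$ \emph{bad} if it is not $K$-good. Let $m(i)$ be the number of distinct levels of the bad indices $l\le i$. For each of these levels $j$, some $j$-lossy ball contains $B(x,r_i)$. So $N\ge m(i)$ on $B(x,r_i)$, and \eqref{typical} gives
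$$
\mu(B(x,r_i))\le Ce^{-c\,m(i)}r_i^d .
$$
We insert this in Lemma \ref{wolff}. Since $(n-p-d)/(p-1)=\alpha$, and since $m(l)\ge m(i)-(i-l)$ and $m(i)\le i$, we obtain
\begin{equation}\label{expdecay}
\Theta_i\le Cr_i^\alpha+C\sum_{l\le i}T^{-\alpha(i-l)}e^{-c\,m(l)/(p-1)}\le Ce^{-c'm(i)},
\end{equation}
where $c'=\min\{\frac c{p-1},\frac\alpha2\log T\}$.

\smallskip\noindent{\bf Step 2: a long range of critical scales.}
We claim that there are $2K+1$ consecutive tame $K$-good indices $i$ at which
\begin{equation}\label{critical}
|\beta_i-\alpha|\le\kappa\quad\text{and}\quad U_i\le C_*\omega_i ,
\end{equation}
where $C_*$, fixed below, depends only on $n$ and $p$. Suppose not. We will show that $\sum\theta_i^s<\infty$, contrary to Lemma \ref{diverge}.

The index $0$ is tame. If $i$ is not tame and $i_0$ is the last tame index before it, then $\theta_i\le T^{-2(i-i_0)}\theta_{i_0}$. It is therefore enough to sum over the tame indices $i>K$.

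Let $j_1<j_2<\cdots$ be the levels of the bad indices. Put $j_0=-\infty$, and put $j_{m+1}=\infty$ if there are exactly $m$ such levels. Since $j(i)$ is nondecreasing, the indices $i>K$ split into the intervals
$$
P_m=\{i>K:j(i)=j_m\},\qquad Q_m=\{i>K:j_m<j(i)<j_{m+1}\}.
$$
On $P_m\cup Q_m$ we have $m(i)\ge m-1$. By \eqref{expdecay}, both $\theta_i$ and $\Theta_i$ are at most $M_m:=Ce^{-c'm}$ there. It suffices to show that $P_m$ and the tame part of $Q_m$ each contribute at most $CM_m^s$, with $C$ independent of $m$.

On $P_m$ the numbers $U_i$ vary by a factor of at most $2$, while $r_i$ decreases geometrically. Hence $\sum_{P_m}\theta_i^s\le C\sum_{P_m}\Theta_i^s\le CM_m^s$.

All indices in $Q_m$ are $K$-good. By \eqref{rules}, the tame ones form a terminal subinterval of $Q_m$. This subinterval splits into consecutive, possibly empty, intervals $I_1,I_2,I_3$ on which, respectively,
$$
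\beta_i>\alpha+\kappa,\qquad\alpha-\kappa<\beta_i\le\alpha+\kappa,\qquad\beta_i\le\alpha-\kappa .
$$
On $I_1$ we have $\theta_{i+1}>T^\kappa\theta_i$, and on $I_3$ we have $\theta_{i+1}\le T^{-\kappa}\theta_i$. So each of these contributes at most $CM_m^s$.

Let $i_0$ be the first element of $I_2$. On $I_2$ we have $\omega_{i+1}\ge T^{\alpha-\kappa}\omega_i$, so \eqref{basic} gives
$$
U_i\le U_{i_0}+C_1\omega_i\quad\text{for }i\in I_2,\qquad C_1=C_1(n,p).
$$
Set $C_*=1+C_1$. The indices $i\in I_2$ with $\omega_i<U_{i_0}$ satisfy $\theta_i\le T^{-\alpha(i-i_0)}\Theta_{i_0}$, so they contribute at most $CM_m^s$. The remaining indices of $I_2$ are consecutive and satisfy \eqref{critical}. By our assumption there are at most $2K$ of them, so they contribute at most $2KM_m^s$. This proves the claim.

\smallskip\noindent{\bf Step 3: the blow-up.}
For each $K\ge K_0$, let $i=i_K$ be the middle one of the indices found in Step 2. By Lemma \ref{blowup}, a subsequence of $v_K$ converges to a nonconstant tight function $v$ with $|\beta_l(v)-\alpha|\le\kappa$ for all $l$. By Lemma \ref{growth}(3), $d$ is an integer and $v=a_0+a_1\dist(\cdot,V)^{-\alpha}$, with $a_1>0$ and $V$ a $d$-dimensional linear subspace.

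Since $U_i/\omega_i\le C_*$, a further subsequence satisfies
$$
\omega_i^{-1}u(x+r_i\,\cdot)\to a+a_1\dist(\cdot,V)^{-\alpha}\quad\text{in }W^{1,1}_{\rm loc}(\R^n)
$$
for some constant $a$, and $a\ge0$ because $u>0$. Passing to the limit in $U_{i-l}\le C_*\omega_{i-l}$ gives $a\le C_*\omega_v(T^l)=C_*T^{-\alpha l}$ for every $l\ge0$. So $a=0$, and the proof is complete. \qed

\section{Sharpness}

Let $\mathcal K(D)$ be the set of smooth positive functions on $D$ that satisfy \eqref{Le}. This class is invariant under translations, dilations and multiplication by positive constants. It is closed under sums, because $(\xi,t)\mapsto|\xi|^2/t$ is subadditive for $t>0$. The function $G(x)=|x|^{-2\alpha}$ belongs to $\mathcal K(\R^n\setminus\{0\})$, since it defines a flat metric.

\subsection{Splitting a pole}

\begin{lemma}\label{split}
There are $\varepsilon,\delta\in(0,\frac12)$, depending only on $n$ and $p$, such that the following holds for all small $\ell>0$. Let $Y_\ell$ be a maximal $\ell$-separated subset of the unit sphere. Then there are $H_\ell\in\mathcal K(\R^n)$ and $G_\ell\in\mathcal K(\R^n\setminus Y_\ell)$ such that $G_\ell=G$ for $|x|\ge\frac32$ and
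$$
G_\ell=H_\ell+\varepsilon\ell^{1+2\alpha}G(\cdot-z)\quad\text{on }B(z,\delta\ell/2),\ \text{for each }z\in Y_\ell .
$$
\end{lemma}

\begin{proof}
Let $\phi$ be smooth, with $\phi(t)=t$ for $t\le-2$, $\phi$ constant for $t\ge2$, and $\phi''<0$ on $(-2,2)$. Put $\Phi(t)=1+\ell\phi((t-1)/\ell)$ and $H_\ell=\Phi(G)$. This function is smooth on $\R^n$. Since $0\le t\Phi'(t)\le\Phi(t)$ for $t>0$,
$$
\mathcal L_e[H_\ell]\le\Phi'(G)\mathcal L_e[G]+\Phi''(G)|\nabla G|^2\le\Phi''(G)|\nabla G|^2\le0 .
$$
Choose $\delta$ so that $|G-1|\le\ell$ on the shell $\big||x|-1\big|\le\delta\ell$. On this shell $\mathcal L_e[H_\ell]\le-c/\ell$, $H_\ell\ge\frac12$ and $|\nabla H_\ell|\le C$.

Let $\chi\ge0$ be smooth, supported in $B(0,\delta)$ and equal to $1$ on $B(0,\delta/2)$. Define
$$
G_\ell(x)=H_\ell(x)+\varepsilon\ell\sum_{z\in Y_\ell}(\chi G)\Big(\frac{x-z}\ell\Big).
$$
The terms of the sum have disjoint supports. On $B(z,\delta\ell/2)\setminus\{z\}$, the function $G_\ell$ is a sum of two members of $\mathcal K$. Where $\delta\ell/2\le|x-z|\le\delta\ell$, we have
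$$
\mathcal L_e[G_\ell]\le-c/\ell+C\varepsilon/\ell+C,
$$
which is negative once $\varepsilon$ and $\ell$ are small. Elsewhere $G_\ell=H_\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
We construct finite sets $X_j$, radii $R_j$ and functions $u_j\in\mathcal K(\R^n\setminus X_j)$ with two properties. The balls $B(y,4R_j)$, $y\in X_j$, are disjoint. On each of them, $u_j-R_j^\alpha G(\cdot-y)$ is either zero or extends to a member of $\mathcal K(B(y,4R_j))$.

Start with $X_0=\{0\}$, $R_0=1$ and $u_0=G$. Given step $j$, choose a small $\ell_j$. On each ball $B(y,4R_j)$ replace the summand
$$
R_j^\alpha G(\cdot-y)=R_j^{-\alpha}G\Big(\frac{\cdot-y}{R_j}\Big)\qquad\text{by}\qquad R_j^{-\alpha}G_{\ell_j}\Big(\frac{\cdot-y}{R_j}\Big).
$$
This defines $u_{j+1}$. Put
$$
X_{j+1}=X_j+R_jY_{\ell_j},\qquad R_{j+1}=\varepsilon^{1/\alpha}\ell_j^{2+1/\alpha}R_j .
$$
For small $\ell_j$ we have $4R_{j+1}<\delta\ell_jR_j/2$, so Lemma \ref{split} gives the two properties at step $j+1$. Let
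$$
S=\bigcap_j\bigcup_{y\in X_j}\overline{B(y,2R_j)} .
$$
Outside $S$ the sequence $u_j$ is locally eventually constant, and its limit $u$ belongs to $\mathcal K(\R^n\setminus S)$. So $u^{2/\alpha}g_{\mathbb E}$ has $A^{(p)}\ge0$.

On the annulus $2R_j\le|x-y|\le4R_j$, $y\in X_j$, we have $u=u_j$ and $u^{1/\alpha}\ge1/(16R_j)$. Crossing it costs length at least $\frac18$. Annuli of different generations are disjoint, and a curve tending to $S$ crosses one of each large generation. So the metric is complete near $S$.

Since $d/\alpha=p-1$ and $(1+2\alpha)(p-1)=n-1$, we have
$$
R_{j+1}^d=\varepsilon^{p-1}\ell_j^{n-1}R_j^d .
$$
Also $\#Y_\ell\ge c\ell^{1-n}$. Hence $1/\#X_j\le C^jR_j^d$, with $C=C(n,p)$ independent of the choice of the $\ell_j$. Let $\nu$ be the probability measure on $S$ that gives equal mass to the balls $\overline{B(y,2R_j)}$ of each generation.

A ball of radius $r\in[R_{j+1},R_j]$ meets at most one ball of generation $j$. It therefore meets at most $C\max\{1,(r/(\ell_jR_j))^{n-1}\}$ balls of generation $j+1$. As $d<n-1$, its $\nu$-measure is at most
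$$
C^{j+2}\max\big\{R_{j+1}^d,\ R_j^d(r/R_j)^{n-1}\big\}\le C^{j+2}r^d .
$$
For $j\ge1$, choose $\ell_{j-1}$ so small that $h(r)\ge C^{j+2}r^d$ for all $r\le R_j$. Then $\nu(B(x,r))\le h(r)$ for all $x$ and all $r\le R_1$, and the mass distribution principle gives $\HH^h(S)>0$. For $h(r)=r^d\log\frac1r$ this gives $\dim_{\HH}S\ge d$, so equality holds in \eqref{old}. \qed

\section{Compact manifolds and vanishing of topology}

\subsection{Proof of Theorem \ref{compact}}
The scalar curvature of $M$ is nonnegative, so the developing map is injective \cite{SY}. Thus $M=\Omega/\Gamma$ for a Kleinian group $\Gamma$, where now $\Omega=\mathbb S^n\setminus S$. Let $\bar g$ be the lifted metric. After a stereographic projection from a point of $\Omega$, we have $\bar g=u^{2/\alpha}g_{\mathbb E}$ on $\R^n\setminus S$, and $\dim_{\HH}S\le d$ by \eqref{old}.

Suppose first that $\dim_{\HH}S<d$, and let $1<k\le\frac{n+p}2-1=n-d-1$. A map $\mathbb S^k\to\Omega$ is homotopic in $\Omega$ to the boundary values of a smooth map $f$ from the closed $(k+1)$-ball to $\R^n$. The difference set $S-\operatorname{im}f$ has dimension less than $d+k+1\le n$, so arbitrarily small translates of $f$ miss $S$. Hence $\pi_k(M)=\pi_k(\Omega)=0$.

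Suppose now that $\dim_{\HH}S=d$. Since $\Gamma$ acts cocompactly on $\Omega$ and $S$ is infinite with empty interior, $\Gamma$ is nonelementary and $S$ is its limit set. We use three known facts.
\begin{itemize}
\item If $\Omega/\Gamma$ is compact and has nonnegative scalar curvature, then the critical exponent of $\Gamma$ is at most $\frac{n-2}2$ \cite[Corollary 3.4]{Na}.
\item If $\Omega/\Gamma$ is compact and the critical exponent is less than $\frac n2$, then $\Gamma$ is convex cocompact \cite{Iz}.
\item The limit set of a nonelementary convex cocompact group has positive Hausdorff measure in its dimension \cite{Su}.
\end{itemize}
So $\HH^d(S)>0$. By Theorem \ref{main}, $d$ is an integer, and there are $x\in S$, $t_i$, $c_i$ and $V$ as in part (2) of that theorem.

Let $\psi_i(y)=x+t_iy$. The extension of $\psi_i$ to the upper half-space sends $(0,1)$ to $(x,t_i)$. These points lie on a geodesic ray ending at $x$, so by convex cocompactness they stay within a bounded distance of a fixed orbit of $\Gamma$. Hence there are $\eta_i\in\Gamma$ such that a subsequence of $\eta_i\psi_i$ converges to a M\"obius transformation $\psi$. Therefore
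$$
\big(t_i^\alpha u(x+t_i\,\cdot)\big)^{2/\alpha}g_{\mathbb E}=\psi_i^*\bar g=(\eta_i\psi_i)^*\bar g\ \to\ \psi^*\bar g
$$
locally uniformly on $\psi^{-1}(\Omega)\cap\R^n$. Comparing with Theorem \ref{main}(2), we see that $\psi^*\bar g$ is a constant multiple of $\dist(\cdot,V)^{-2}g_{\mathbb E}$. It is smooth and complete on $\psi^{-1}(\Omega)$, so $\psi^{-1}(\Omega)=\R^n\setminus V$. Thus $(\Omega,\bar g)$ is homothetic to $\mathbb H^{d+1}\times\mathbb S^{n-d-1}$. \qed

\end{document}
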